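# A short proof that finite type approximations of Gibbs measures converge exponentially fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Ramírez and Ugalde proved that, for a Hölder potential, the Gibbs measures on the finite type approximations of a sofic subshift with specification converge exponentially fast to the Gibbs measure of the subshift. They also proved that this measure is unique, mixing and Bernoulli, and that the entropies converge exponentially fast. We give a short, self-contained proof of all these statements from one contraction estimate. The proof does not need soficity, and it improves the stretched exponential mixing bound to exponential ψ-mixing.

## 1. Introduction

### Definitions

Let $A$ be a finite alphabet and $T$ the shift on $A^{\mathbb N}$. A *subshift* is a nonempty closed set $Y\subset A^{\mathbb N}$ with $TY\subset Y$. Let $\mathcal L(Y)$ be the set of words occurring in $Y$, and $\mathcal L_n(Y)$ those of length $n$. The cylinder $[u]$ is the set of sequences beginning with the word $u$. We say that $Y$ has *specification with gap $\ell$* if

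> **(S)** for all $u,v\in\mathcal L(Y)$ there is $z\in A^\ell$ with $uzv\in\mathcal L(Y)$.

This follows from the periodic form of specification assumed in [CRU]. A word $w\in\mathcal L(Y)$ is *magic* if

> **(M)** $uw\in\mathcal L(Y)$ and $wv\in\mathcal L(Y)$ imply $uwv\in\mathcal L(Y)$.

Fix a Hölder potential $\phi:A^{\mathbb N}\to\mathbb R$. Thus there are $H>0$ and $0<\theta<1$ such that $|\phi(x)-\phi(y)|\le H\theta^k$ whenever $x,y$ share their first $k\ge0$ letters. Put $S_n\phi=\sum_{i=0}^{n-1}\phi\circ T^i$ and
$$
W(u)=\sup_{x\in A^{\mathbb N}}e^{S_{|u|}\phi(ux)},\qquad Z_n=\sum_{u\in\mathcal L_n(Y)}W(u),\qquad P(Y)=\lim_{n\to\infty}\frac1n\log Z_n .
$$
The limit, called the *pressure*, exists because $Z_{n+k}\le Z_nZ_k$. A *Gibbs measure* on $Y$ is an invariant probability measure $\nu$ on $Y$ such that, for some constant $G$,
$$
\bigl|\log\nu[x_1\cdots x_n]-S_n\phi(x)+nP(Y)\bigr|\le G\qquad(x\in Y,\ n\ge1).\tag{1}
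$$
Summing over cylinders shows that (1) cannot hold with any other number in place of $P(Y)$.

The *$m$-th finite type approximation* of a subshift $X$ is the subshift $X_m\supset X$ of sequences whose subwords of length $m+1$ all lie in $\mathcal L(X)$. We compare measures using
$$
D(\nu,\nu')=\sum_{k\ge1}2^{-k}\sum_{a\in A^k}\bigl|\nu[a]-\nu'[a]\bigr|,
$$
which metrizes the weak topology. Entropy and relative entropy are
$$
h(\nu)=-\lim_n\frac1n\sum_{a\in A^n}\nu[a]\log\nu[a],\qquad
h(\nu\,|\,\nu')=\lim_n\frac1n\sum_{a\in A^n}\nu[a]\log\frac{\nu[a]}{\nu'[a]},
$$
where terms with $\nu[a]=0$ are omitted.

### The result

**Theorem.** *Let $X$ be a subshift with specification and $\phi$ a Hölder potential. Then $X$ has a unique Gibbs measure $\mu$, and each $X_m$ has a unique Gibbs measure $\mu_m$. There are $C>0$ and $0<\gamma<1$ such that the following hold for all $m\ge1$.*

**(a)** $D(\mu_m,\mu)\le C\gamma^m$.

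**(b)** *For $\nu=\mu$ or $\nu=\mu_m$, all words $a,b$ and all $n\ge0$,*
$$
\bigl|\nu([a]\cap T^{-|a|-n}[b])-\nu[a]\,\nu[b]\bigr|\le C\gamma^n\,\nu[a]\,\nu[b].
$$
*In particular $\nu$ is weak Bernoulli, and its natural extension is Bernoulli.*

**(c)** $h(\mu\,|\,\mu_m)=P(X_m)-P(X)\le C\gamma^m$ *and* $|h(\mu_m)-h(\mu)|\le C\gamma^m$.

*The constants $C,\gamma$ and the constant $G$ in (1) depend only on $\#A$, $\|\phi\|_\infty$, $H$, $\theta$, $\ell$ and the length of a magic word of $X$.*

This contains the main theorem of [CRU] (Theorem 3.4, which combines Theorems 3.1–3.3) and its entropy theorem (Theorem 3.5). There $X$ is sofic, and the mixing bound for $[a]\cap T^{-s}[b]$ has the form $\mathrm{poly}(\sqrt s)\,\gamma^{\sqrt s}$ for $s\ge s^*(a,b)$. Part (b) gives this with $s^*=\max(2|a|,4)$.

### Previous work

Existence and uniqueness of $\mu$ under specification go back to Bowen [Bo1]; see also [HR]. Ruelle [Ru] proved a Perron–Frobenius theorem in this setting, without a rate.

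Parts (a) and (c) are due to Chazottes, Ramírez and Ugalde [CRU], and theirs is the only earlier proof I know. It balances three approximations: of the subshift, of the potential by finite range potentials, and of the measures by periodic orbit measures. It uses Birkhoff's projective metric on matrices of growing size, and a separate count of the words that avoid a magic word. The authors remark that specification and a magic word are all they need.

There are three other routes to the mixing properties of $\mu$.

- For sofic $X$, one can lift to a finite type cover and quote the Ruelle–Perron–Frobenius theorem [Bo2]. This gives exponential ψ-mixing.
- Under specification, Climenhaga [Cl] obtains exponential decay of correlations and the Bernoulli property. He builds a countable Markov shift and applies the spectral gap theorem of Cyr and Sarig [CS].
- Bradley's theorem [Br] yields ψ-mixing without a rate from Gibbs inequalities, as in [Wa, Pi].

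These results do not compare $\mu_m$ with $\mu$. Effective uniqueness inequalities [Ka, Rü] turn a pressure gap into a distance between measures. To apply them to $X_m$, one would first need both the pressure estimate in (c) and a spectral gap uniform in $m$.

### What is new

The contribution is the proof, which rests on two observations.

1. The transfer operator of $X$ need not preserve continuity. It does preserve Hölder regularity if we compare only points whose common prefix contains a fixed magic word. With this seminorm, a direct contraction argument applies to $X$ and to every $X_m$, with the same constants.
2. The contraction shows that the pressure and the cylinder measures are exponentially close to certain ratios of finite sums. These sums are *identical* for $X$ and $X_m$, so we never have to estimate the words of $X_m$ that are forbidden in $X$.

The proof uses no cover, tower, projective metric or spectral theory. It quotes no thermodynamic formalism, even for subshifts of finite type. Beyond basic measure theory and the ergodic theorem, the only outside result is the Friedman–Ornstein theorem, needed just to pass from "weak Bernoulli" to "Bernoulli".

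Several ingredients are classical. The construction of a magic word is Bertrand's [Be], and the counting in Lemma 2 follows Bowen [Bo1]. Normalizing the transfer operator by an eigenfunction is standard. Inequality (6) is of Doeblin–Fortet type [DF]. Combining two inequalities in a seminorm with a tuned weight is a device I take from Hairer and Mattingly [HM]. All of these steps are proved below.

## 2. One gap and one magic word for all the approximations

**Lemma 1.** *If $X$ has specification with gap $\ell$, then $X$ has a magic word $w$. Every $X_m$ satisfies (S) and (M) with the same $\ell$ and $w$, and has the same words of length at most $m+1$ as $X$.*

*Proof.* For $u,v\in\mathcal L(X)$ let $J(u,v)=\{z\in A^\ell: uzv\in\mathcal L(X)\}$. This set is nonempty, and it can only shrink when $u$ is extended to the left or $v$ to the right. Choose $u,v$ minimizing its size, take $z\in J(u,v)$, and put $w=uzv$. If $sw,wt\in\mathcal L(X)$, then $J(su,vt)=J(u,v)$ by minimality. Hence $swt\in\mathcal L(X)$, so $w$ is magic.

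Call a word *short* if its length is at most $m+1$. A word lies in $\mathcal L(X_m)$ if and only if all its short subwords lie in $\mathcal L(X)$. (For "if", continue its last $m$ letters, or the whole word if it has fewer, to a point of $X$.) In particular $X$ and $X_m$ have the same short words.

For (S), let $u,v\in\mathcal L(X_m)$. Let $u'$ be the last $\min(m,|u|)$ letters of $u$, let $v'$ be the first $\min(m,|v|)$ letters of $v$, and take $z\in J(u',v')$. Every short subword of $uzv$ lies in $u$, in $v$ or in $u'zv'$. So $uzv\in\mathcal L(X_m)$.

For (M), let $uw,wv\in\mathcal L(X_m)$. A short subword of $uwv$ that lies in neither $uw$ nor $wv$ has the form $u'wv'$, where $u'w$ and $wv'$ are short subwords of $uw$ and $wv$. It belongs to $\mathcal L(X)$ because $w$ is magic for $X$. So $uwv\in\mathcal L(X_m)$. ∎

## 3. The contraction estimate

In this section and the next, $Y$ is any subshift satisfying (S) and (M). All constants, including those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on
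$$
\#A,\quad \|\phi\|_\infty,\quad H,\quad \theta,\quad \ell,\quad |w|.
$$
Estimates on functions hold uniformly on $Y$.

Since $Y$ is closed and $A^\ell$ is finite, applying (S) and (M) to longer and longer prefixes of $x$ gives:

> **(S′)** For $u\in\mathcal L(Y)$ and $x\in Y$ there is $z\in A^\ell$ with $uzx\in Y$.
>
> **(M′)** If $x\in Y$ begins with $vw$, then $ux\in Y$ if and only if $uvw\in\mathcal L(Y)$.

For $x,y\in Y$, write $x\sim_k y$ if $x$ and $y$ have a common prefix $vw$ with $|v|=k$. By (M′), such points have the same pasts: $ux\in Y$ if and only if $uy\in Y$. In that case $ux\sim_{k+|u|}uy$.

Put $B=H\theta/(1-\theta)$. If $x,y\in A^{\mathbb N}$ share their first $k\ge0$ letters, summing a geometric series gives
$$
|S_{|u|}\phi(ux)-S_{|u|}\phi(uy)|\le B\theta^k.\tag{2}
$$
Hence $e^{S_{|u|}\phi(ux)}\asymp W(u)$ for all $x$, and $W(uz)\asymp W(u)$ when $|z|\le\ell+|w|$.

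Put $\lambda=e^{P(Y)}$. Since $|P(Y)|\le\|\phi\|_\infty+\log\#A$, we have $\lambda\asymp1$. The transfer operator $L$ acts on all bounded functions $f:Y\to\mathbb R$, and its powers are
$$
L^nf(x)=\sum_{u\in A^n:\ ux\in Y}e^{S_n\phi(ux)}f(ux).
$$

**Lemma 2.** *We have $L^n1\asymp\lambda^n$. There is a function $g\asymp1$ such that $Lg=\lambda g$ and $g(x)\le e^{B\theta^k}g(y)$ whenever $x\sim_k y$.*

*Proof.* Using (S′) for the first inequality,
$$
Z_n\lesssim L^{n+\ell}1=L^n(L^\ell1)\lesssim L^n1\le Z_n .
$$
So $L^n1\asymp Z_n$. By positivity, $(\inf L^n1)^j\le L^{nj}1\le(\sup L^n1)^j$. Taking $j$-th roots and letting $j\to\infty$ gives $\inf L^n1\le\lambda^n\le\sup L^n1$. Therefore $L^n1\asymp\lambda^n$.

Let $g_0=\limsup_n\lambda^{-n}L^n1$, taken pointwise, so that $g_0\asymp1$. Since $Lf(x)$ is a finite sum with positive coefficients, $g_0\le\lambda^{-1}Lg_0$. Thus the functions $\lambda^{-n}L^ng_0\asymp1$ increase to a limit $g\asymp1$, and $Lg=\lambda g$.

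For positive $f$, consider the property that $f(x)\le e^{B\theta^k}f(y)$ for all $k$ and all $x\sim_k y$. It holds for $f=1$. It is preserved by $\lambda^{-1}L$, because $x$ and $y$ have the same pasts and $(H+B)\theta=B$. It is also preserved by pointwise upper limits. So it holds for $g_0$ and $g$. ∎

Define $Qf=L(gf)/(\lambda g)$. Then $Q1=1$, and $Q^nf(x)$ is the weighted average
$$
Q^nf(x)=\sum_{u\in A^n:\ ux\in Y}q(u,x)f(ux),\qquad q(u,x)=\frac{e^{S_{|u|}\phi(ux)}\,g(ux)}{\lambda^{|u|}\,g(x)} .
$$
Set $q(u,x)=0$ if $ux\notin Y$, and put $p(u)=\lambda^{-|u|}W(u)$. We need three properties of the weights. First, by (2) and $g\asymp1$,
$$
q(u,x)\asymp p(u)\qquad\text{if }ux\in Y.\tag{3}
$$
Second, by (S′) and (3), there is a constant $c>0$ such that for every $u\in\mathcal L(Y)$ and $x\in Y$ we can choose $z_{u,x}\in A^\ell$ with
$$
q(uz_{u,x},x)\ge c\,p(u).\tag{4}
$$
Third, with $K=e^{3B}$,
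$$
|q(u,x)-q(u,y)|\le K\theta^k\,q(u,x)\qquad\text{if }x\sim_k y.\tag{5}
$$
Indeed, either both weights vanish, or (2) and Lemma 2 put their ratio between $e^{-3B\theta^k}$ and $e^{3B\theta^k}$. By convexity, $e^{3B\theta^k}-1\le K\theta^k$.

We use two seminorms:
$$
\operatorname{osc}f=\sup f-\inf f,\qquad |f|_w=\sup\bigl\{\theta^{-k}|f(x)-f(y)|:\ k\ge0,\ x\sim_k y\bigr\}.
$$

**Lemma 3.** *There is a constant $\rho\in[\frac12,1)$ with the following property. If $f$ is bounded and $|f|_w<\infty$, then $Q^nf$ converges to a number $\langle f\rangle$, and for all $n\ge0$,*
$$
\inf Q^nf\le\langle f\rangle\le\sup Q^nf,\qquad |Q^nf-\langle f\rangle|\le2\rho^n\bigl(\operatorname{osc}f+|f|_w\bigr).
$$

*Proof.* We first prove two inequalities. Neither is affected by adding a constant to $f$, so assume $0\le f\le\operatorname{osc}f$.

If $x\sim_k y$, then, summing over their common pasts $u$ of length $n$,
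$$
Q^nf(x)-Q^nf(y)=\sum_u q(u,y)\bigl(f(ux)-f(uy)\bigr)+\sum_u\bigl(q(u,x)-q(u,y)\bigr)f(ux).
$$
In absolute value, the first sum is at most $\theta^{k+n}|f|_w$, and by (5) the second is at most $K\theta^k\operatorname{osc}f$. Hence
$$
|Q^nf|_w\le\theta^n|f|_w+K\operatorname{osc}f.\tag{6}
$$

Next, let $k\ge0$ and $N=k+|w|+\ell$. Let $U$ be the set of words $vw\in\mathcal L(Y)$ with $|v|=k$. For any $x_0\in Y\cap[w]$, Lemma 2 gives
$$
\sum_{u\in U}p(u)\gtrsim\lambda^{-k}L^k1(x_0)\gtrsim1 .
$$
So $\sum_{u\in U}c\,p(u)\ge\delta$ for a constant $\delta\in(0,1]$ that is **independent of $k$**. By (4) we can split the average $Q^Nf(x)$ as
$$
Q^Nf(x)=\sum_{u\in U}c\,p(u)\,f(uz_{u,x}x)+r(x),
$$
where $r(x)$ is a combination of values of $f$ with nonnegative weights of total mass $1-\sum_{u\in U}c\,p(u)$. Thus $0\le r\le(1-\delta)\operatorname{osc}f$. For all $x,y\in Y$ and $u\in U$ we have $uz_{u,x}x\sim_k uz_{u,y}y$. So the sum over $U$, as a function of $x$, has oscillation at most $\theta^k|f|_w$. Hence
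$$
\operatorname{osc}Q^Nf\le(1-\delta)\operatorname{osc}f+\theta^k|f|_w.\tag{7}
$$

Now put $\beta=\delta/(2K)\le1$ and $\|f\|=\operatorname{osc}f+\beta|f|_w$. Take the least $k$ with $(1+\beta)\theta^k\le\beta/2$. By (6) and (7),
$$
\|Q^Nf\|\le\Bigl(1-\frac\delta2\Bigr)\operatorname{osc}f+\frac\beta2|f|_w\le\Bigl(1-\frac\delta2\Bigr)\|f\| .
$$
Since $Q$ averages, the intervals $[\inf Q^nf,\sup Q^nf]$ are nested. The $n$-th interval therefore has length at most $(1-\delta/2)^{\lfloor n/N\rfloor}\|f\|\le2\rho^n\|f\|$, where $\rho=(1-\delta/2)^{1/N}$. Let $\langle f\rangle$ be the common point of these intervals. ∎

## 4. The Gibbs measure

**Proposition 4.** *The subshift $Y$ has a unique Gibbs measure $\nu$, and (1) holds with $G=O(1)$. For all words $a,b$, all $n\ge0$ and all $x\in Y$,*
$$
\nu([a]\cap T^{-|a|-n}[b])=\nu[a]\,\nu[b]\,\bigl(1+O(\rho^n)\bigr),\tag{8}
$$
$$
\log\frac{L^{n+1}1(x)}{L^n1(x)}=P(Y)+O(\rho^n),\tag{9}
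$$
$$
\frac{L^{2n+|a|}(1_{[a]}\circ T^n)(x)}{L^{2n+|a|}1(x)}=\nu[a]\,\bigl(1+O(\rho^n)\bigr).\tag{10}
$$

*Proof.* **Existence.** A function of finitely many coordinates has $|f|_w<\infty$. So $\nu(E)=\langle1_E\rangle$ defines a finitely additive probability on the clopen subsets of $Y$. By compactness it extends to a Borel probability measure. This measure is invariant because $Q(f\circ T)=f$.

For $a\in\mathcal L(Y)$, (3) and (4) give
$$
Q^{|a|}1_{[a]}=q(a,\cdot)\lesssim p(a),\qquad Q^{|a|+\ell}1_{[a]}\ge c\,p(a).
$$
By Lemma 3, $\nu[a]\asymp p(a)$. In view of (2), this is the Gibbs property (1).

**Mixing.** By (3) and (5), the function $f=q(a,\cdot)$ has $\operatorname{osc}f+|f|_w\lesssim p(a)\asymp\nu[a]$. Also $\langle f\rangle=\nu[a]$. So Lemma 3 gives
$$
Q^{|a|+n}1_{[a]}=\nu[a]\,\bigl(1+O(\rho^n)\bigr).\tag{11}
$$
This also holds for $a\notin\mathcal L(Y)$, when both sides vanish. With $s=|a|+n$, it follows that
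$$
Q^s\bigl(1_{[a]}\cdot(1_{[b]}\circ T^s)\bigr)=1_{[b]}\,Q^s1_{[a]}=1_{[b]}\,\nu[a]\,\bigl(1+O(\rho^n)\bigr).
$$
Apply the positive operator $Q^j$ and let $j\to\infty$. This gives (8).

**Uniqueness.** By (8), $\nu$ is mixing, hence ergodic. By (1), any other Gibbs measure is at most a constant multiple of $\nu$ on cylinders, hence on Borel sets. An invariant probability measure that is absolutely continuous with respect to an ergodic one equals it, by the ergodic theorem.

**The two ratios.** By Lemma 2, $\operatorname{osc}(1/g)+|1/g|_w\lesssim1$. So $Q^n(1/g)=\kappa+O(\rho^n)$, where $\kappa=\langle1/g\rangle$. Both $Q^n(1/g)$ and $\kappa$ are $\asymp1$, and therefore
$$
L^n1=\lambda^ng\,Q^n(1/g)=\kappa\lambda^ng\,e^{O(\rho^n)}.\tag{12}
$$
This gives (9). It also gives
$$
L^{2n+|a|}(1_{[a]}\circ T^n)=L^{n+|a|}\bigl(1_{[a]}L^n1\bigr)=\kappa\lambda^{2n+|a|}g\,e^{O(\rho^n)}\,Q^{n+|a|}1_{[a]}.
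$$
Divide by (12), taken with $2n+|a|$ in place of $n$, and use (11). This gives (10). ∎

## 5. Proof of the Theorem

By Lemma 1, Proposition 4 applies to $X$ and to every $X_m$ with the same constants. This gives the unique Gibbs measures $\mu$ and $\mu_m$. Put $\gamma=\max(\rho^{1/4},\theta^{1/2})$.

**Part (b).** The inequality is (8). Summing it over words gives
$$
\sup_{j,k}\ \sum_{a\in A^j,\ b\in A^k}\bigl|\nu([a]\cap T^{-j-n}[b])-\nu[a]\,\nu[b]\bigr|\lesssim\rho^n\longrightarrow0 .
$$
Convergence of this supremum to $0$ is the weak Bernoulli property. The Friedman–Ornstein theorem [FO] states that a two-sided stationary process on a finite alphabet with this property is isomorphic to a Bernoulli shift.

**Comparing $X$ with $X_m$.** Fix $x\in X\cap[w]$. If $|u|\le m-|w|$, then (M′) and Lemma 1 give
$$
ux\in X\iff uw\in\mathcal L(X)\iff uw\in\mathcal L(X_m)\iff ux\in X_m .
$$
So for $j\le m-|w|$, *the finite sum $L^jf(x)$ is the same for $X$ as for $X_m$.*

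In particular, the left side of (9) is the same for both subshifts when $n=m-|w|-1$. The left side of (10) is the same for both when $n=\lfloor(m-|w|-|a|)/2\rfloor$. Therefore
$$
|P(X_m)-P(X)|\lesssim\rho^m,\qquad
\bigl|\mu_m[a]-\mu[a]\bigr|\lesssim\rho^{(m-|a|)/2}\bigl(\mu_m[a]+\mu[a]\bigr).\tag{13}
$$
If the chosen $n$ is negative, the corresponding bound is trivial, because its power of $\rho$ is then at least $2^{-|w|}$. So (13) holds for all $m$ and all words $a$.

**Part (a).** Summing the second bound in (13) over words of length $k$ gives
$$
\Delta_k:=\sum_{a\in A^k}\bigl|\mu_m[a]-\mu[a]\bigr|\lesssim\rho^{(m-k)/2}.
$$
Since $\rho\ge\frac12$,
$$
D(\mu_m,\mu)=\sum_{k\ge1}2^{-k}\Delta_k\lesssim\rho^{m/2}\sum_{k\ge1}2^{-k/2}\lesssim\gamma^m .
$$

**Part (c).** By (1), for every $a\in\mathcal L_n(X)$,
$$
\log\frac{\mu[a]}{\mu_m[a]}=n\bigl(P(X_m)-P(X)\bigr)+O(1).
$$
Hence $h(\mu\,|\,\mu_m)=P(X_m)-P(X)$, which is $O(\gamma^m)$ by (13).

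Integrating (1), dividing by $n$ and letting $n\to\infty$ gives
$$
h(\mu)=P(X)-\int\phi\,d\mu,\qquad h(\mu_m)=P(X_m)-\int\phi\,d\mu_m .
$$
Let $k=\lceil m/2\rceil$, and replace $\phi$ on each cylinder of length $k$ by one of its values there. This changes $\phi$ by at most $H\theta^k$, so
$$
\Bigl|\int\phi\,d\mu_m-\int\phi\,d\mu\Bigr|\le2H\theta^k+\|\phi\|_\infty\Delta_k\lesssim\gamma^m .
$$
Together with (13), this gives $|h(\mu_m)-h(\mu)|\lesssim\gamma^m$. ∎

## 6. Two remarks on the statement

Neither remark is used in the proof.

**Pressure and periodic points.** In [CRU] the pressure is also written as the growth rate of $\sum e^{S_n\phi(x)}$, summed over $x\in Y$ with $T^nx=x$. This agrees with $P(Y)$. The sum is at most $Z_n$. Conversely, for each $u\in\mathcal L_{n-|w|-2\ell}(Y)$, (S) gives $z,z'\in A^\ell$ with $wzuz'w\in\mathcal L(Y)$. Then $(wzuz')^\infty\in Y$ by (M). So the sum is $\gtrsim Z_{n-|w|-2\ell}$.

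**The dependence on $|w|$ cannot be dropped.** The list of data in [CRU, Remark 3.1] omits the length of the magic word, although the constants in Lemma 4.2 of that paper involve it. The following example shows that $\#A$, $\phi$ and $\ell$ alone do not control the constants in (c).

Take $A=\{0,1,2\}$ and $\phi=0$. Let $N$ be large and let $r$ be least with $3^r\ge6N$. Let $F$ be the set of words of length $N$ that contain $1^r$ as a prefix and nowhere else, and have digit sum divisible by $3$. Let $X$ be the subshift of finite type that forbids $F$.

Suppose $u$ and $v$ avoid $F$. A word of $F$ occurring in $u0v$ or $u2v$ must cover the inserted letter, so it must start at the last occurrence of $1^r$ in $u$. The two digit sums in that window differ by $2$, so one of $u0v$ and $u2v$ avoids $F$. Taking $v$ empty shows that every word avoiding $F$ extends to a point of $X$. Hence $X$ satisfies (S) with $\ell=1$, and $X_{N-2}$ is the full shift.

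Counting the words of the form $1^r0t$ gives
$$
\#F\ge3^{N-r-2}-N\,3^{N-2r-1}\ge\frac{3^{N-r}}{18}\ge\frac{3^N}{324N}.
$$
Since $P(X)\le\frac1N\log(3^N-\#F)$, we get $P(X_{N-2})-P(X)\ge1/(324N^2)$. No bound $C\gamma^{N-2}$ with fixed $C$ and $\gamma<1$ can hold for all $N$.
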